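\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title[A short proof of regularity]
{A short proof of the regularity of $MI_{\PP^3}(k)$ for $k\le 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Instanton bundles entered algebraic geometry through the construction in
\cite{ADHM} of the self-dual Yang--Mills fields on $S^4$. By a
\emph{mathematical instanton bundle} of charge $k$ we mean a stable vector
bundle $E$ of rank $2$ on $\PP^3=\PP^3(\C)$ with $c_1(E)=0$, $c_2(E)=k$ and
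$H^1(E(-2))=0$. For each $k\ge1$ these bundles form a nonempty open subscheme
$MI_{\PP^3}(k)$ of the moduli scheme of stable bundles. Its expected dimension
is $8k-3$, and the obstructions to deforming $E$ lie in $H^2(S^2E)$.
Regularity was established for $k=2$ by Hartshorne \cite{H1}, for $k=3$ by
Ellingsrud and Str{\o}mme \cite{ES}, and for $k=4$ by Le Potier \cite{LeP}.
We give a short proof of the theorem of Katsylo and Ottaviani \cite{KO}, which
includes these cases.

\begin{theorem}\label{main}
Let $2\le k\le5$. Then $H^2(S^2E)=0$ for every $E\in MI_{\PP^3}(k)$, and
$MI_{\PP^3}(k)$ is regular of pure dimension $8k-3$.
\end{theorem}

The proof compares two estimates for the number $h^1(S^2E(-2))$, where
$S^2E(j)$ stands for $(S^2E)\otimes\OO(j)$. If $H^2(S^2E)\ne0$, this number is
at least $10$, because no nonzero quadratic form annihilates a nonzero class
in $H^1(S^2E(-4))$. On the other hand it is always at most $\binom k2$, and
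equality is impossible for $k\ge4$. As $\binom52=10$, the theorem follows.

The proof in \cite{KO} rests on a case analysis of the tensors of small rank
in $S^2\C^4\otimes\wedge^2\C^k$, on Coand\u a's classification of the bundles
with a two-dimensional family of unstable planes, and on regularity at the
special 't~Hooft bundles. The case $k=5$ is also treated, together with
irreducibility, by Han \cite{Han}, who studies multiple jumping lines, and by
Coand\u a, Tikhomirov and Trautmann \cite{CTT}, who use an induction through
instantons of higher rank. Jardim and Verbitsky \cite{JV} treat all $k$ by
developing a theory of trihyperk\"ahler reduction. We use none of these
results. The only fact about instantons that our argument takes from the
literature is the existence of the self-dual monad.

The closest earlier argument is that of Le Potier. The idea of controlling the
obstruction space by means of the twist $(\End E)(-2)$, whose cohomology can
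be bounded from the monad, is his; see Hauzer and Langer \cite[\S8.2]{HaL},
who apply it in higher rank and attribute the method to
\cite[Th\'eor\`eme~1]{LeP}. We know \cite{LeP} only at second hand, and we
claim no novelty for restricting to planes or for describing
$H^1(S^2E(-2))$ as the kernel of an operator quadratic in the tensor $\Omega$
of \S2. Two observations, which we have not seen elsewhere, carry the method
to $k=5$. One is that all quadrics can be used (Corollary~\ref{lower}). The
other is the symmetry argument that excludes equality in the upper bound
(Corollary~\ref{upper}).

Section 1 contains the lower bound and Section 2 the upper bound; both hold
for every $k$. They are combined in Section 3.

\section{The monad and restriction to planes and quadrics}

Let $\PP^3$ be the space of lines in a $4$-dimensional vector space $V$, and
let $E$ be a mathematical instanton bundle of charge $k$. By \cite{BH} (see
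also \cite[\S2]{CTT}) there are a vector space $B$ of dimension $k$, a
symplectic vector space $(N,\omega)$ of dimension $2k+2$, and a linear map
$A\colon B\otimes V\to N$ such that $E$ is the cohomology of the monad
\begin{equation}\label{monad}
M:\qquad B\otimes\OO(-1)\xrightarrow{\ \alpha\ }N\otimes\OO
\xrightarrow{\ \beta\ }B^*\otimes\OO(1),
\end{equation}
whose maps are given at $0\ne v\in V$ by
\[
\alpha_v(b)=A(b\otimes v),\qquad
\beta_v(n)(b)=\omega\bigl(A(b\otimes v),n\bigr).
\]
That is, every $\alpha_v$ is injective, every $\beta_v$ is surjective,
$\beta\alpha=0$, and $E=\Ker\beta/\operatorname{Im}\alpha$.

Line bundles on $\PP^3$ have no $H^1$ or $H^2$, so $H^1(E(-j))$ is a quotient
of $B^*\otimes H^0(\OO(1-j))$. Together with stability this gives
\begin{equation}\label{van}
H^0(E(-1))=H^1(E(-2))=H^1(E(-3))=0.
\end{equation}
Since $\wedge^2E\simeq\OO$, we have $E\simeq E^*$ and
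$\End E\simeq E\otimes E\simeq S^2E\oplus\OO$.

\begin{lemma}\label{surface}
Let $D\subset\PP^3$ be a plane, a smooth quadric, or a quadric cone of
rank~$3$. Then $H^0(S^2E(-j)|_D)=0$ for all $j\ge2$.
\end{lemma}

\begin{proof}
The surface $D$ is normal. Its group of Weil divisor classes is freely
generated by a line if $D$ is a plane or a cone, and by one line from each
ruling if $D$ is a smooth quadric \cite[II.6.4, II.6.6.1, Ex.~II.6.5]{H2}.
The effective classes are the nonnegative combinations of these generators.
Hence
\begin{equation}\label{half}
\text{a divisor class on $D$ is effective if its double is effective.}
\end{equation}

Put $F=E(-1)|_D$. From \eqref{van} and the exact sequence
\[
0\to E(-1-\deg D)\to E(-1)\to F\to0
\]
we get $H^0(F)=0$. It suffices to treat $j=2$, that is, to show that
$H^0(S^2F)=0$.

Suppose that $0\ne\varphi\in H^0(S^2F)$. Locally $\varphi$ is a symmetric
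$2\times2$ matrix. Its determinant is a section of
$(\wedge^2F)^{\otimes2}\simeq\OO_D(-4)$ and therefore vanishes. So $\varphi$
has rank one over the function field $\C(D)$, and we can write
$\varphi=fs^2$ with $f\in\C(D)^*$ and $s$ a nonzero rational section of $F$.

For a prime divisor $C\subset D$, let $\ord_C(s)$ be the smaller of the orders
along $C$ of the two components of $s$ in a local frame of $F$. Put
$Z=\sum_C\ord_C(s)\,C$. Since $\varphi$ is regular, $\Div(f)+2Z\ge0$. By
\eqref{half} there is $g\in\C(D)^*$ with $\Div(g)+Z\ge0$. Then $gs$ is a
nonzero rational section of $F$ which is regular in codimension one, hence
regular by normality. This contradicts $H^0(F)=0$.
\end{proof}

\begin{corollary}\label{lower}
If $H^2(S^2E)\ne0$, then $h^1(S^2E(-2))\ge10$.
\end{corollary}

\begin{proof}
Let $p$ be an irreducible form of degree $e=1$ or $2$, and let $D$ be the
surface $p=0$. For $j\ge2$, Lemma~\ref{surface} and the exact sequence
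\[
H^0(S^2E(-j)|_D)\longrightarrow H^1(S^2E(-j-e))
\xrightarrow{\ p\ }H^1(S^2E(-j))
\]
show that multiplication by $p$ is injective.

By Serre duality there is a class $0\ne\sigma\in H^1(S^2E(-4))$. A nonzero
quadratic form $q$ is either irreducible or a product of two linear forms, and
in both cases we conclude that $q\sigma\ne0$. Thus $q\mapsto q\sigma$ embeds
the $10$-dimensional space $H^0(\OO(2))$ in $H^1(S^2E(-2))$.
\end{proof}

\section{Lemmas on the tensor square of the monad}

For $b,b'\in B$ define a bilinear form $\Omega(b,b')$ on $V$ by
\[
\Omega(b,b')(v,w)=\omega\bigl(A(b\otimes v),A(b'\otimes w)\bigr).
\]
The equation $\beta\alpha=0$ says that this form is alternating. As $\omega$
is alternating too,
$\Omega(b',b)(v,w)=-\Omega(b,b')(w,v)=\Omega(b,b')(v,w)$. So we have a
\emph{symmetric} bilinear map
\[
\Omega\colon B\times B\to\wedge^2V^*,\qquad \dim\wedge^2V^*=6.
\]

Now consider any complex of the form
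\[
L:\qquad L^{-1}\otimes\OO(-1)\to L^0\otimes\OO\to L^1\otimes\OO(1),
\]
placed in degrees $-1,0,1$, where the $L^i$ are finite-dimensional vector
spaces. No exactness is assumed. The complex $(L\otimes L)(-2)$ lies in
degrees $-2\le p\le2$, and its term of degree $p$ is a sum of copies of
$\OO(p-2)$. Fix an isomorphism $H^3(\OO(-4))\simeq\C$. The sheaves $\OO(-1)$,
$\OO(-2)$, $\OO(-3)$ have no cohomology, so the first page of the
hypercohomology spectral sequence of $(L\otimes L)(-2)$ consists of just the
two terms
\[
\mathrm E_1^{-2,3}=L^{-1}\otimes L^{-1},\qquad
\mathrm E_1^{2,0}=L^1\otimes L^1.
\]
They are joined by the differential of the fourth page, which we denote by
$d_L$. Thus
\begin{equation}\label{dL}
d_L\colon L^{-1}\otimes L^{-1}\to L^1\otimes L^1,\qquad
\Ker d_L\simeq\HH^1\bigl((L\otimes L)(-2)\bigr).
\end{equation}
The map and the isomorphism in \eqref{dL} are natural with respect to all
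morphisms of complexes $L\otimes L\to L'\otimes L'$. For the monad
\eqref{monad} we write
\[
d=d_M\colon B\otimes B\to B^*\otimes B^*,
\]
and we regard $\wedge^2B$ as the space of skew tensors in $B\otimes B$.

\begin{lemma}\label{kernel}
$H^1(S^2E(-2))\simeq\Ker d\subset\wedge^2B$.
\end{lemma}

\begin{proof}
Locally $M$ is the direct sum of $E$ and a split exact complex. Hence the only
cohomology sheaf of $M\otimes M$ is $E\otimes E$, in degree $0$. Since
$H^1((\wedge^2E)(-2))=H^1(\OO(-2))=0$, we obtain from \eqref{dL}
\[
\Ker d\simeq H^1((E\otimes E)(-2))=H^1(S^2E(-2)).
\]
The automorphism $x\otimes y\mapsto(-1)^{\deg x\deg y}\,y\otimes x$ of
$M\otimes M$ induces the ordinary exchange of factors on $E\otimes E$. It
therefore acts as the identity on $H^1(S^2E(-2))$, and so on $\Ker d$. But $B$
sits in degree $-1$, so on $B\otimes B$ it acts by
$b\otimes b'\mapsto-b'\otimes b$. The tensors fixed by this map are the skew
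ones.
\end{proof}

\begin{lemma}\label{formula}
There is a bilinear form $\theta$ on $\wedge^2V^*$ such that, for all
$b_1,\dots,b_4\in B$,
\begin{equation}\label{theta}
\langle d(b_1\otimes b_2),\,b_3\otimes b_4\rangle
=\theta\bigl(\Omega(b_1,b_3),\Omega(b_2,b_4)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take the first three terms of the Koszul complex,
\[
K:\qquad\OO(-1)\to V\otimes\OO\to\wedge^2V\otimes\OO(1),
\]
with maps $1\mapsto v$ and $w\mapsto v\wedge w$ at $v\in V$. Put
$\theta=d_K(1\otimes1)\in\wedge^2V\otimes\wedge^2V$, and view $\theta$ as a
bilinear form on $\wedge^2V^*$.

Each $b\in B$ defines a morphism of complexes $u_b\colon K\to M$, with
components
\[
u_b^{-1}(1)=b,\qquad u_b^0(w)=A(b\otimes w),\qquad
u_b^1(v\wedge w)(b')=\Omega(b',b)(v,w).
\]
Indeed, $\alpha_v(b)=u_b^0(v)$ and $\beta_v(u_b^0(w))=u_b^1(v\wedge w)$ by the
definitions. Naturality with respect to $u_{b_1}\otimes u_{b_2}$ gives
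\[
d(b_1\otimes b_2)=(u_{b_1}^1\otimes u_{b_2}^1)(\theta).
\]
The transpose of $u_b^1\colon\wedge^2V\to B^*$ sends $b'$ to
$\Omega(b',b)=\Omega(b,b')$. Evaluating on $b_3\otimes b_4$ we get
\eqref{theta}.
\end{proof}

\begin{corollary}\label{upper}
We have $h^1(S^2E(-2))\le\binom k2$, and the inequality is strict if $k\ge4$.
\end{corollary}

\begin{proof}
The inequality follows from Lemma~\ref{kernel}. Suppose that equality holds.
Then $\Ker d=\wedge^2B$, and so $\rk d=\binom{k+1}2$.

Consider \eqref{theta} as a function of $(b_1,b_2,b_3,b_4)$. Its left side is
invariant under the transposition $(12)$, because $d$ vanishes on
$\wedge^2B$. Its right side is invariant under $(13)$, because $\Omega$ is
symmetric. The function is therefore invariant under $(23)=(12)(13)(12)$,
which means that
\[
\langle d(b_1\otimes b_2),\,b_3\otimes b_4\rangle
=\theta\bigl(\Omega(b_1,b_2),\Omega(b_3,b_4)\bigr).
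\]
So $d$ factors through the linear map $B\otimes B\to\wedge^2V^*$ induced by
$\Omega$. Hence $\binom{k+1}2=\rk d\le6$, that is, $k\le3$.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $E\in MI_{\PP^3}(k)$ with $2\le k\le5$. By Corollary~\ref{upper},
$h^1(S^2E(-2))$ is at most $6$ if $k\le4$, and at most $9$ if $k=5$.
Corollary~\ref{lower} then forces $H^2(S^2E)=0$, and so $H^2(\End E)=0$.

At a stable bundle with $H^2(\End E)=0$ the moduli scheme is regular of
dimension $h^1(\End E)$ \cite[Corollary~4.5.2]{HuL}. Stability gives
$h^0(\End E)=1$ and $h^3(\End E)=h^0((\End E)(-4))=0$, while Riemann--Roch
gives $\chi(\End E)=4-8k$. Therefore $h^1(\End E)=8k-3$, and $MI_{\PP^3}(k)$
is regular of dimension $8k-3$ at each of its points. \qed

\end{document}
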